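\documentclass[11pt]{article}

\usepackage{xspace,amsmath,amssymb,fullpage,amsthm}
\usepackage{algorithmicx,algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\TED}{\textsf{Tree Edit Distance}\xspace}
\newcommand{\LAPCS}{\textsf{LAPCS}\xspace}
\newcommand{\ted}{\mathrm{ted}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Exact Dynamic Algorithms for Bounded Tree Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tree edit distance of two ordered labeled forests is the minimum cost of turning one into the other by inserting, deleting and relabeling nodes.
In the dynamic version of the problem, the forests change and the distance is asked for after every change.
For strings at distance $k$, this takes $\mathrm{poly}(k,\log n)$ time per update.
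For trees, the known algorithms with sublinear update time only approximate the distance.

In this paper, we give a deterministic data structure that maintains the exact tree edit distance in $O(k^6\log k+k^5\log^5 n)$ worst-case time per update, where $k$ is the current distance.
It allows weighted edits, and whole subtrees can be cut, copied and pasted.
We obtain this result by constructing a problem kernel of size $O(k^5)$ without reading the forests, using only $\mathrm{poly}(k,\log n)$ equality tests and navigation steps.
As a corollary, the distance of two grammar-compressed forests can be computed in time near-linear in their compressed size plus $k^6$.

We also give a dynamic data structure and a polynomial kernel for the NP-hard problem \textsf{Longest Arc-Preserving Common Subsequence} with nested arcs, parameterized by the number of deleted letters.
\end{abstract}

\section{Introduction}
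\subsection{Background}
\subsubsection{Bounded Tree Edit Distance}
\TED~\cite{Tai79} is the standard way to compare ordered labeled trees, such as parse trees, XML documents and RNA secondary structures.
It can be solved in $O(n^3)$ time~\cite{DMRW09}, and its weighted version is equivalent to \textsf{All-pairs Shortest Paths}~\cite{NPSVXY25}.

Much faster algorithms exist when the distance is bounded by a parameter $k$.
For unit costs, Touzet~\cite{Touzet05} obtained $O(nk^3)$ time, and Akmal and Jin~\cite{AJ21} obtained $O(nk^2\log n)$ time.
Das, Gilbert, Hajiaghayi, Kociumaka, Saha and Saleh~\cite{DGHKSS22} gave the first $\tilde O(n+\mathrm{poly}(k))$-time algorithm, where $\tilde O$ hides powers of $\log n$.
Das, Gilbert, Hajiaghayi, Kociumaka and Saha~\cite{DGHKS23} then showed that a \emph{kernel}, an equivalent instance of size $O(k^5)$, can be computed in linear time even for weighted edits.
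The best published bound of this form that we know of is $O(n+k^6\log k)$, by Kociumaka and Shahali~\cite{KS25}.

\subsubsection{Dynamic Edit Distance}
For strings, the bounded problem is well understood in the dynamic setting too.
The algorithm of Landau and Vishkin~\cite{LV88} looks at its input only through comparisons of substrings.
Running it on the dynamic strings of Mehlhorn, Sundar and Uhrig~\cite{MSU97} gives update time $\tilde O(k^2)$.
This was improved to $\tilde O(k)$~\cite{GK25}, and $\tilde O(k^3)$ is possible for weighted edits~\cite{CKW23}.

Far less is known for trees.
Das, Gilbert, Hajiaghayi, Kociumaka and Saha~\cite{DGHKS25} gave the first dynamic algorithms.
They achieve approximation ratio $n^{1/2+o(1)}$ with update time $n^{o(1)}$, and ratio $O(k\log n)$ with polylogarithmic update time.
Hu, Nogler and Saha~\cite{HNS26} proved, under conjectures on finding cliques, that an exact algorithm needs $n^{3-o(1)}$ time per update for weighted edits and $n^{2-o(1)}$ time for unit costs.
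Their instances have large distance, so these bounds leave room for update time $\mathrm{poly}(k,\log n)$.
As far as we know, no exact algorithm with sublinear update time has been given, even for $k=O(\log n)$.

\subsection{Our Contribution}
We show that the exact distance can be maintained in $\mathrm{poly}(k,\log n)$ time.
Our bounds are listed in Table~\ref{tab:complexity}.
All of them are deterministic and hold in the worst case.

\begin{table}[tb]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Problem & Update Time & Query Time & Section\\
\hline
\TED & $O(\log^3 n)$ & $O(k^5\log^5 n+k^6\log k)$ & \ref{sec:TED}\\
\LAPCS (nested arcs) & $O(\log^3 n)$ & $O(k^5\log^5 n+3.31^kk^5)$ & \ref{sec:LAPCS}\\
\hline
\end{tabular}
\caption{Time complexities of our data structures.
A query specifies two members of a collection and a threshold $k$, and asks for their distance if it is at most $k$.}
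\label{tab:complexity}
\end{table}

\subsubsection{Dynamic Forest for Tree Edit Distance}
In Section~\ref{sec:TED}, we present a data structure for a collection of forests.
The threshold $k$ is a part of the query, and nothing is assumed about the distances between queries.
The query time is $\tilde O(k^5)+f(k^5,k)$, where $f$ is the running time of an arbitrary static algorithm.
With the algorithm of~\cite{KS25}, a query takes sublinear time for $k\le n^{1/6-\delta}$, for any fixed $\delta>0$, and it is never asymptotically slower than running that algorithm from scratch.
A polynomial dependence on $k$ is unavoidable under the conjectures used in~\cite{HNS26}.

We store each forest as a word of parentheses in a persistent data structure.
A query copies the two words, reduces the copies to a kernel, and passes the kernel to the static algorithm.
Iwata and Oka~\cite{IO14} answered queries for \textsf{Vertex Cover} and \textsf{Cluster Vertex Deletion} by such a scheme, and also used persistence to copy large objects cheaply.

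The closest earlier work is the static kernel of~\cite{DGHKS23}.
We take three ideas from it and from~\cite{DGHKSS22}: cutting a forest into subforests and contexts, shortening horizontal and vertical repetitions, and using the triangle inequality to replace a common aperiodic piece by a small one.
The size of our kernel is the same as theirs.
The static construction scans every piece and shortens all of its repetitions before replacing it, and this takes linear time.

We avoid the scan by a win-win argument.
We find one large piece common to both forests and choose $2k+1$ large parts of it.
For each part, we ask whether it occurs in the second forest at two nearby places.
If some part does, then almost all of that part is a single repetition, which can be cut out at once.
If no part does, then every cheap solution passes through the piece at the same offset, and the whole piece can be replaced, whatever else it contains.
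Either way, $\tilde O(k^2)$ operations remove an $\Omega(1/k^3)$ fraction of the forests.

It remains open to find the optimal exponent of $k$.
In particular, we do not know whether a query can be answered in $\tilde O(k^3)$ time.

\subsubsection{Dynamic Sequence for Arc-Preserving Common Subsequence}
\textsf{Longest Arc-Preserving Common Subsequence} (\LAPCS) is a finer model for comparing RNA molecules, in which one base of a pair may be deleted without the other.
For two sequences with nested arcs, it is NP-hard~\cite{LCJW02}.
Alber, Gramm, Guo and Niedermeier~\cite{AGGN04} solved it in $O(3.31^kn)$ time, where $k$ is the number of deleted letters.
In Section~\ref{sec:LAPCS}, we show that our reductions are valid for this problem as well.
This gives a dynamic data structure and a kernel with $O(k^5)$ letters.
We are not aware of an earlier polynomial kernel for it.

\section{Notations}\label{sec:notations}
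The positions of a word $F$ are $0,\ldots,|F|-1$, and $F[i,j)$ is the subword on the interval $[i,j)$.
Every letter is \emph{opening}, \emph{closing} or \emph{neutral}, and carries a label.
Neutral letters appear only in Section~\ref{sec:LAPCS}.
The \emph{height} $h_F(i)$ is the number of opening letters minus the number of closing letters in $F[0,i)$.
The word is \emph{balanced} if all its heights are nonnegative and $h_F(|F|)=0$.

In a balanced word, the opening and closing letters are paired in the usual way, and we call two paired positions \emph{mates}.
An interval spells a balanced word if and only if it is closed under taking mates, and we then call the interval balanced.
A \emph{node} is a pair of mates or a single neutral position.
Nesting defines the ancestors, children and subtree of a node.
A \emph{forest} is a balanced word without neutral letters in which mates have equal labels.
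We write $\lambda(u)$ for the label of its node $u$.

Throughout the paper, $k$ is a positive integer and $m=2k+1$.
The number $n$ bounds both the length of every word and the number of updates and queries made so far.
We use the word RAM, and assume that a label or a position fits in $O(1)$ machine words.

\section{Dynamic Forest for Tree Edit Distance}\label{sec:TED}
\subsection{Problem Definition and Time Complexity}
Let $\Sigma$ be the set of labels, and let $w$ be a cost function on pairs from $\Sigma\cup\{\eps\}$.
Relabeling $a$ to $b$ costs $w(a,b)$, deleting $a$ costs $w(a,\eps)$, and inserting $b$ costs $w(\eps,b)$.
As in~\cite{DGHKS23,KS25}, we assume that $w(a,a)=0$, that $w(a,b)\ge1$ for $a\ne b$, and that $w$ satisfies the triangle inequality.
It need not be symmetric.
Evaluating, adding and comparing costs takes constant time.

A \emph{mapping} from a forest $F$ to a forest $G$ is a strictly increasing partial function $M$ from the positions of $F$ to those of $G$ with the following property.
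On each node of $F$, either $M$ is undefined on both positions, or it sends them to the two positions of a node of $G$.
The \emph{cost} of $M$ is the sum of $w(\lambda(u),\lambda(M(u)))$ over the mapped nodes $u$ of $F$, $w(\lambda(u),\eps)$ over the unmapped nodes $u$ of $F$, and $w(\eps,\lambda(v))$ over the nodes $v$ of $G$ outside the image.
We call the latter nodes unmapped too.
The tree edit distance $\ted(F,G)$ equals the minimum cost of a mapping~\cite{Tai79}.
Let $\ted_k(F,G)$ be $\ted(F,G)$ if this is at most $k$, and $\infty$ otherwise.

A \emph{$k$-mapping} is a mapping of cost at most $k$.
It has at most $k$ \emph{edits}, that is, nonzero terms in its cost.
Hence it leaves at most $2k$ positions unmapped, and $|M(i)-i|\le 2k$ for every mapped position $i$.

\begin{theorem}\label{thm:TED}
A collection of forests can be maintained deterministically under the following operations.
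\begin{enumerate}
\item Insert, delete or relabel a node.
\item Cut out or copy a sequence of consecutive sibling subtrees, or paste a forest at any position of a forest.
\item Given two forests $F,G$ of the collection and an integer $k$, return $\ted_k(F,G)$.
\end{enumerate}
Operations 1 and 2 take $O(\log^3 n)$ time.
Operation 3 takes $O(k^5\log^5 n+f(k^5,k))$ time, where $f(N,k)$ is the time that any static algorithm needs to compute $\ted_k$ for forests of length $O(N)$.
\end{theorem}

For the cost functions above, Kociumaka and Shahali~\cite{KS25} compute $\ted_k$ deterministically in $f(N,k)=O(N+k^6\log k)$ time.
Asking queries with thresholds $1,2,4,\ldots$ until the answer is finite gives the following.

\begin{corollary}\label{cor:dynamic}
After $\tilde O(n)$-time preprocessing, the exact distance of two dynamic forests can be maintained in $O(k^6\log k+k^5\log^5 n)$ worst-case time per update, where $k=\lceil\ted(F,G)\rceil+2$ refers to the current forests.
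\end{corollary}

\subsection{Data Structure}
We maintain only the words themselves.
They need not be balanced at intermediate steps.

\begin{lemma}\label{lem:words}
A collection of words can be maintained so that each of the following operations takes $O(\log^3 n)$ time and leaves its arguments intact:
creating a one-letter word, concatenating two words, splitting a word, testing two subwords for equality, and testing whether an interval is balanced.
In a balanced word, the same time suffices to find a mate, an ancestor at a given depth, or a lowest common ancestor.
A word of length $s$ can be read in $O(s)$ time.
\end{lemma}
\begin{proof}
We keep two representations of every word.
The first is the deterministic structure of Mehlhorn, Sundar and Uhrig~\cite{MSU97}.
It supports nondestructive concatenation, splitting and equality tests, and its $t$-th operation takes $O(\log n(\log t\log^*t+\log n))$ time.
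We always have $t=n^{O(1)}$.
Two subwords are compared by splitting them off first.

The second is an AVL tree whose leaves are the letters, made persistent by path copying~\cite{DSST89}.
As in~\cite{NS14}, each inner node stores the length, the final height and the minimum height of its subword.
In $O(\log n)$ time, we can concatenate, split, compute $h_F(i)$, find the minimum of $h_F$ on an interval, and find the nearest position on either side of $i$ whose height is at most a given value.
Each remaining operation needs a constant number of these searches.
\end{proof}

We call the operations of Lemma~\ref{lem:words} \emph{word operations}.

\subsection{Algorithm}
\subsubsection{Update}
Inserting a node adds two letters around a balanced interval.
Deleting or relabeling a node changes a position and its mate.
A sequence of consecutive sibling subtrees is a balanced interval.
Thus every update of Theorem~\ref{thm:TED} consists of $O(1)$ word operations.
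A forest given explicitly is built with $O(n)$ of them.

\subsubsection{Pieces and Occurrences}
Before we give the query algorithm, we introduce its subroutines.
In the rest of this section, $F$, $G$ and $k$ are the arguments of the query.

\begin{definition}[Piece]
A \emph{piece} of a balanced word is one of the following.
\begin{itemize}
\item A \emph{flat piece} consists of one \emph{block}, which is a nonempty balanced interval.
\item A \emph{context} consists of two blocks $[a,b)$ and $[c,d)$ with $a<b\le c<d$, such that $a$ and $d-1$ are mates and $[b,c)$ is balanced.
Its \emph{root} is the node $\{a,d-1\}$, and its \emph{spine} consists of the nodes that meet both blocks.
\end{itemize}
We regard a piece $P$ as a set of positions, and $|P|$ is its size.
\end{definition}

Every piece is closed under taking mates, and the mates inside it are determined by the words its blocks spell.
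Let $P$ and $P'$ be pieces of the same kind whose blocks spell the same words.
The \emph{translation} $\varphi\colon P\to P'$ shifts each block of $P$ onto the corresponding block of $P'$.
It preserves letters and mates.

\begin{definition}[Occurrence]
An \emph{occurrence} of a piece $P$ of $F$ is a piece $P'$ of $G$ of the same kind whose blocks spell the same words, such that the translation moves no position by more than $2k$.
The piece $P$ is \emph{rigid} if it has exactly one occurrence, and \emph{sliding} if it has at least two.
\end{definition}

For example, a long sequence of identical leaves is sliding if $G$ has the same sequence at the same place, followed by one more such leaf.

An occurrence is determined by its first position, since the last position of a context is the mate of the first.
Thus all occurrences of a piece can be found with $O(k)$ word operations.
If $P$ has an occurrence $\varphi(P)$, and $Q$ is a piece each of whose blocks lies in a block of $P$, then $\varphi(Q)$ is an occurrence of $Q$.
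We call it the \emph{inherited} occurrence.

\begin{lemma}\label{lem:exact}
Let $M$ be a $k$-mapping, and let $P_1,\ldots,P_m$ be disjoint pieces of $F$.
Then, for some $j$, the restriction of $M$ to $P_j$ is the translation onto an occurrence of $P_j$.
\end{lemma}
\begin{proof}
We say that an unmapped or relabeled node of $F$ \emph{spoils} the piece containing it.
An unmapped position of $G$ spoils a piece if it lies between $M(i)$ and $M(i+1)$ for two consecutive positions $i,i+1$ of one of its blocks.
Each edit spoils at most two pieces, so some $P_j$ is not spoiled.

On $P_j$, the mapping $M$ shifts each block by at most $2k$ and preserves letters and mates.
Hence $M(P_j)$ is closed under taking mates.
If $P_j$ is a context, its root is sent to a node, and so the interval between the two image blocks is balanced.
Thus $M(P_j)$ is an occurrence.
\end{proof}

\subsubsection{Splitting a Piece}
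Let $\gamma=672$, so that $224m\le\gamma k$.
The next two lemmas find large disjoint parts of a piece.

\begin{lemma}\label{lem:flat}
Given a flat piece $P$ of size $S\ge200k$, we can find $m$ disjoint pieces inside $P$, each of size at least $S/(\gamma k)$, with $O(k^2)$ word operations.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor S/(4m)\rfloor$ and $g=S/\ell$.
Then $\ell\ge16$ and $4m\le g\le8m$.
We add a virtual root above the trees of $P$, which has no positions and is marked.
We mark the node containing every $\ell$-th position of $P$.
Then we mark the lowest common ancestor of every two marked nodes that are consecutive in preorder.
The marked set is now closed under lowest common ancestors, and it has $t\le2g$ nodes besides the virtual root.

Consider a marked node $u$.
If the subtree of a child $x$ of $u$ contains a marked node, then it contains a unique topmost one $v$.
If $v\ne x$, we take the subtree of $x$ minus the subtree of $v$ as a context.
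We also take each maximal sequence of consecutive children of $u$ whose subtrees contain no marked node, together with these subtrees, as a flat piece.
This partitions the positions of the unmarked nodes into at most $t$ contexts and $2t+1$ flat pieces, hence into at most $7g$ pieces.
They are determined by sorting the $O(k)$ marked nodes and making $O(k)$ ancestor and mate queries.

The marked nodes have at most $4g\le S/4$ positions.
The pieces smaller than $\ell/28$ have at most $S/4$ positions in total.
Thus the other pieces cover at least $S/2$ positions.
Every block is shorter than $\ell$, because it contains no marked node.
Therefore at least $S/(4\ell)\ge m$ pieces have size at least $\ell/28\ge S/(224m)$.
\end{proof}

Let $u_1,\ldots,u_r$ be the spine of a context $P$, from top to bottom.
The $i$-th \emph{layer} of $P$ consists of its positions that lie in the subtree of $u_i$ and, if $i<r$, not in the subtree of $u_{i+1}$.
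A layer consists of $u_i$ and two balanced intervals, which may be empty.
A \emph{band} is a nonempty union of consecutive layers.
It is a context that meets both blocks of $P$.

\begin{lemma}\label{lem:context}
Given a context $P$ of size $S\ge200k$, we can find with $O(k\log n)$ word operations either a flat piece inside a block of $P$, or $m$ disjoint bands of $P$.
Each returned piece has size at least $S/(\gamma k)$.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor S/(2m)\rfloor$, so that $\ell\ge S/(4m)$ and $\ell\ge32$.
Starting from the top, we repeatedly take the shortest band of size at least $\ell$, which we find by binary search on the spine.
If its last layer has size more than $\ell$, then one of the two balanced intervals of that layer has size at least $(\ell-1)/2\ge\ell/4$, and we return it.
Otherwise the band has size less than $2\ell$, and we continue.
Since $S\ge2m\ell$, we obtain $m$ bands unless we return earlier.
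\end{proof}

\subsubsection{Shortening a Sliding Piece}
We call a pair of words $(A,B)$ a \emph{unit} in two cases: $A$ is nonempty and balanced and $B$ is empty, or $A$ and $B$ are the words of the two blocks of a context.
A piece is an \emph{$e$-th power} of the unit if it is a flat piece spelling $A^e$ in the first case, or a context spelling $A^e$ and $B^e$ in the second.
It is the disjoint union of $e$ pieces, which we call its \emph{copies}.
The $i$-th copy consists of the $i$-th $A$ from the left and the $i$-th $B$ from the right.

\begin{lemma}\label{lem:power}
Let $Q$ be a sliding piece of size $S>8k$.
Then $Q$ contains an $e$-th power of a unit $(A,B)$ with $|AB|\le8k$ and $e|AB|\ge S-8k$.
The power has an inherited occurrence, and it can be found with $O(k)$ word operations.
\end{lemma}
\begin{proof}
Take two occurrences $Q'$ and $Q''$, where $Q''$ starts $p$ positions after $Q'$.
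Then $1\le p\le4k$.

Suppose that $Q$ is flat and spells $W$.
Then $W$ has period $p$.
Its prefix $A$ of length $p$ and its suffix of length $p$ are cyclic shifts of each other, so they change the height by the same amount.
Since $W$ is balanced, this amount is both nonnegative and nonpositive.
Thus $A$ is balanced, and $W$ begins with $A^e$ for $e=\lfloor S/p\rfloor$.

Suppose next that $Q$ is a context spelling $L$ and $R$.
Let the blocks of $Q'$ be $[a,b)$ and $[c,d)$.
As $p<S\le d-a$, the root of $Q''$ is a proper descendant of the root of $Q'$.
Hence it is $\{a+p,\,d-q-1\}$ for some $q$ with $1\le q\le4k$.
Since $p+q<|L|+|R|$, we have $p<|L|$ or $q<|R|$.
So one position of this root lies in $Q'$, and therefore both do.
Moreover, $(d-q)-(a+p)\ge|L|+|R|$, which gives $a+p<c$ and $d-q-1\ge b$.
Thus the root of $Q''$ is on the spine of $Q'$.

It follows that $L=AL_1$ and $R=R_1B$, where $|A|=p$, $|B|=q$, and both $(A,B)$ and $(L_1,R_1)$ are spelled by bands.
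Because $Q'$ and $Q''$ overlap, $L_1$ is a prefix of $L$ and $R_1$ is a suffix of $R$.
Remove the top band $(A,B)$ from both $Q'$ and $Q''$.
What remains are two contexts spelling $L_1$ and $R_1$, again at offsets $p$ and $q$.
We can therefore repeat the argument as long as the remaining size exceeds $8k$.
Each removed band spells $A$ and $B$, since the remaining words are always a prefix of $L$ and a suffix of $R$.
So $Q$ has a top band that is an $e$-th power of $(A,B)$, where $e=\lceil(S-8k)/(p+q)\rceil$.

In both cases, the power is determined by the positions of $Q'$ and $Q''$.
\end{proof}

\begin{lemma}\label{lem:pump}
Suppose that a power of a unit $(A,B)$ in $F$ has an occurrence in $G$.
Let $F_j$ and $G_j$ be obtained by changing the exponent to $j$ in this power and in its occurrence.
Then $\ted_k(F_j,G_j)$ has the same value for all $j\ge10k+1$.
\end{lemma}
\begin{proof}
Changing the exponent does not change the offsets between corresponding blocks.
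Thus the power in $G_j$ is an occurrence of the power in $F_j$ for every $j\ge1$.

Let $j\ge10k+1$, and let $M$ be a $k$-mapping from $F_j$ to $G_j$.
We apply Lemma~\ref{lem:exact} to the copies numbered $4k+1,\ldots,6k+1$ in $F_j$.
One of them, $C$, is translated by $M$ onto an occurrence $C'$.
Each block of $C'$ is at distance at most $4k$ from the corresponding block of the copy with the same number in $G_j$.
That copy has at least $4k$ copies on either side, so the blocks of $C'$ lie within the corresponding blocks of the power in $G_j$.

Deleting any $|A|$ consecutive letters of $A^j$ gives $A^{j-1}$, and writing them twice gives $A^{j+1}$.
The same holds for $B$.
Thus deleting $C$ and $C'$ gives $F_{j-1}$ and $G_{j-1}$, and doubling their blocks gives $F_{j+1}$ and $G_{j+1}$.
Neither operation changes the mates of the other positions.
By restricting $M$, or by extending it as a translation on the doubled blocks, we obtain mappings of the same cost for both pairs.
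Hence $\ted_k(F_{j\pm1},G_{j\pm1})\le\ted_k(F_j,G_j)$ for every $j\ge10k+1$, and the lemma follows.
\end{proof}

To \emph{shorten} a sliding piece of size $S>96k^2$, we find the power of Lemma~\ref{lem:power} and reduce its exponent to $10k+1$ in both forests.
This takes $O(k)$ word operations and preserves $\ted_k$.
The number of letters removed from each forest is at least
\begin{equation}\label{eq:gain}
S-8k-(10k+1)\cdot8k\ \ge\ S-96k^2.
\end{equation}

\subsubsection{Replacing an Anchored Piece}
Let $P$ and $P'$ be pieces of $F$ and $G$ with a translation $\varphi\colon P\to P'$.
A mapping $M$ is \emph{anchored} at $\varphi$ if every block of $P$ has a position $z$ with $M(z)=\varphi(z)$.
The next lemma makes no assumption about the contents of $P$.

\begin{lemma}\label{lem:cancel}
If a mapping $M$ is anchored at $\varphi$, then there is a mapping $M'$ that extends $\varphi$ and costs no more than $M$.
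\end{lemma}
\begin{proof}
Let $M'$ consist of $\varphi$ and of all pairs $(x,M(x))$ with $x\notin P$ and $M(x)\notin P'$.
Consider such a pair and a block $K$ of $P$ with anchor $z$.
Then
\[
x\text{ precedes }K\iff x<z\iff M(x)<\varphi(z)\iff M(x)\text{ precedes }\varphi(K).
\]
Thus $M'$ is increasing.
It is a mapping because $P$ and $P'$ are closed under taking mates.

To compare the costs, we form a directed graph on the nodes of $F$ and $G$.
It has an edge $u\to M(u)$ for every mapped node $u$ of $F$, and an edge $\varphi(u)\to u$ for every node $u$ of $P$.
Its components are paths and cycles.
Call a node \emph{outer} if it is not in $P$ or $P'$.
An outer node of $F$ has no incoming edge, and an outer node of $G$ has no outgoing edge.

We claim that a path between two outer nodes is a single edge.
Suppose that a path goes from an outer node of $F$ into $P'$, and follow the first positions of its nodes.
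Then $M(x_0)=\varphi(x_1)$, where $x_0\notin P$ and $x_1$ lies in a block $K$ with anchor $z$.
Since $M$ is injective, $x_1\ne z$.
Assume that $x_1<z$; the other case is symmetric.
Then $x_0<z$, and since $x_0\notin K$, we have $x_0<x_1<z$.

Now suppose that $x_{i-1}<x_i<z$, $x_i\in K$ and $M(x_{i-1})=\varphi(x_i)$.
If $M(x_i)$ is defined, then
\[
\varphi(x_i)=M(x_{i-1})<M(x_i)<M(z)=\varphi(z).
\]
Thus $M(x_i)=\varphi(x_{i+1})$ for some $x_{i+1}\in K$ with $x_i<x_{i+1}<z$.
By induction, the path never reaches an outer node of $G$.
This proves the claim.

We now compare the costs on each component.
If it has two outer nodes, it is a single edge, and $M$ and $M'$ pay the same.
If it has none, $M'$ pays nothing.
If its only outer node is a node $u$ of $F$, it is a path from $u$ to a node of $F$ that $M$ leaves unmapped.
The edges $\varphi(v)\to v$ join equal labels.
So, by the triangle inequality, $M$ pays at least $w(\lambda(u),\eps)$ on this path, which is what $M'$ pays.
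Symmetrically, if the only outer node is a node $v$ of $G$, the path starts at an unmapped node of $G$, and $M$ pays at least $w(\eps,\lambda(v))$.
\end{proof}

To \emph{replace} $P$ and $P'$, we put in place of each of them the same path of $k+1$ nested nodes with distinct new labels.
For a context, the $k+1$ opening letters form the left block and the $k+1$ closing letters form the right block.
For a flat piece, all $2k+2$ letters form the block.
This takes $O(k)$ word operations.

We extend $w$ to the new labels as follows.
Let $\pi$ send all new labels to $\eps$ and fix every element of $\Sigma\cup\{\eps\}$.
For $a\ne b$, the extended cost is $\max\{1,w(\pi(a),\pi(b))\}$.
This keeps the old costs and the triangle inequality, and unit costs remain unit costs.

\begin{lemma}\label{lem:replace}
Let $P'=\varphi(P)$ be an occurrence of $P$.
Suppose that $Q_1,\ldots,Q_m$ are disjoint rigid pieces inside $P$, and that they are bands of $P$ if $P$ is a context.
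Then replacing $P$ and $P'$ preserves $\ted_k$.
\end{lemma}
\begin{proof}
The only occurrence of $Q_j$ is the inherited one, $\varphi(Q_j)$.
By Lemma~\ref{lem:exact}, every $k$-mapping agrees with $\varphi$ on some $Q_j$.
Since $Q_j$ meets every block of $P$, every $k$-mapping is anchored at $\varphi$.

After the replacement, let $\psi$ be the translation between the two new pieces.
Every $k$-mapping maps one of the $k+1$ new nodes of the first forest without an edit.
Its label appears only once in the second forest, so the mapping is anchored at $\psi$.

By Lemma~\ref{lem:cancel}, it suffices to consider mappings that extend $\varphi$ before the replacement, and mappings that extend $\psi$ after it.
Exchanging $\varphi$ for $\psi$ is a cost-preserving bijection between these two sets of mappings.
\end{proof}

\subsubsection{Query}
Algorithm~\ref{alg:kernel} combines the subroutines.
It works on copies of $F$ and $G$, so the forests in the collection do not change.

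\begin{algorithm}[tb]
\caption{compute a kernel for $\ted_k(F,G)$}
\label{alg:kernel}
\begin{algorithmic}[1]
\If{$|F|$ and $|G|$ differ by more than $2k$} \Return $\infty$ \label{lne:length}
\EndIf
\While{$|F|>200\gamma^3k^5$}
  \State apply Lemma~\ref{lem:flat} to the whole of $F$, obtaining $m$ pieces
  \If{none of them has an occurrence} \Return $\infty$ \label{lne:none}
  \EndIf
  \State let $P$ be one of them with an occurrence $P'$
  \If{$P$ is a context}
    \State apply Lemma~\ref{lem:context} to $P$
    \If{it returns a flat piece}
      \State let $P$ be this piece, and let $P'$ be its inherited occurrence
    \Else
      \State let $Q_1,\ldots,Q_m$ be the returned bands
    \EndIf
  \EndIf
  \If{$P$ is flat}
    \State apply Lemma~\ref{lem:flat} to $P$, obtaining $Q_1,\ldots,Q_m$
  \EndIf
  \If{some $Q_j$ is sliding}
    \State shorten $Q_j$ \label{lne:shorten}
  \Else
    \State replace $P$ and $P'$ \label{lne:replace}
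  \EndIf
\EndWhile
\State \Return $(F,G)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:kernel}
Algorithm~\ref{alg:kernel} runs in $O(k^5\log^5 n)$ time.
It either reports correctly that $\ted_k(F,G)=\infty$, or returns two forests of length $O(k^5)$ with the same value of $\ted_k$.
\end{lemma}
\begin{proof}
The answer at line~\ref{lne:length} is correct because a $k$-mapping leaves at most $2k$ positions unmapped.
The answer at line~\ref{lne:none} is correct by Lemma~\ref{lem:exact}.

Consider one iteration, and let $s=|F|/(\gamma k)^3$.
Then $s>200k^2$.
The pieces $Q_j$ are obtained from $F$ by at most three splittings, each of which divides the size by at most $\gamma k$.
Thus every piece in this iteration has size at least $s$, and the size assumptions of all subroutines are satisfied.

Every $Q_j$ has an inherited occurrence, so it is either sliding or rigid.
Hence line~\ref{lne:shorten} preserves $\ted_k$ by Lemmas~\ref{lem:power} and~\ref{lem:pump}, and line~\ref{lne:replace} preserves it by Lemma~\ref{lem:replace}.
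Both lines remove equally many letters from $F$ and $G$.
When the loop ends, both forests therefore have length $O(k^5)$.

Line~\ref{lne:shorten} removes at least $s-96k^2\ge s/2$ letters by~(\ref{eq:gain}).
Line~\ref{lne:replace} removes at least $s-2k-2\ge s/2$ letters.
So each iteration multiplies $|F|$ by at most $1-1/(2\gamma^3k^3)$, and there are $O(k^3\log n)$ iterations.
An iteration makes at most three splittings and finds the occurrences of at most $2m$ pieces, which takes $O(k^2+k\log n)$ word operations.
In total we make $O(k^5\log^2 n)$ word operations, each in $O(\log^3 n)$ time.
The loop is entered only if $k^5<n$, so the number of operations is $n^{O(1)}$, as required in Lemma~\ref{lem:words}.
\end{proof}

To answer a query, we run Algorithm~\ref{alg:kernel}, read the kernel in $O(k^5)$ time, and apply the static algorithm to it.
This completes the proof of Theorem~\ref{thm:TED}.

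The query algorithm does not depend on how the two words were built.
A \emph{straight-line program} is a list of rules, each of which defines a word as a single letter or as the concatenation of two earlier words.
Each rule can be executed by one word operation, and so we obtain the following.

\begin{corollary}\label{cor:compressed}
Given straight-line programs with $z$ rules in total for two forests of length at most $n$, we can compute $\ted_k$ of these forests in $O(z\log^3 n+k^5\log^5 n+k^6\log k)$ time.
\end{corollary}

\section{Dynamic Sequence for Arc-Preserving Common Subsequence}\label{sec:LAPCS}
\subsection{Problem Definition and Time Complexity}
A \emph{sequence with nested arcs} is a balanced word in which every position carries its own label, called its base.
An arc joins two mates, and the neutral positions are the unpaired bases.

In this section, a \emph{mapping} is a strictly increasing partial function $M$ that preserves bases, such that two mapped positions $i,j$ are mates if and only if $M(i),M(j)$ are mates.
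Its cost is the number of unmapped positions in both sequences.
Let $\del(F,G)$ be the minimum cost, and define $\del_k$ and $k$-mappings as before.
\LAPCS asks for a mapping with the largest domain, whose size is $(|F|+|G|-\del(F,G))/2$.

\begin{theorem}\label{thm:LAPCS}
A collection of sequences with nested arcs can be maintained deterministically under the following operations.
\begin{enumerate}
\item Insert or delete an unpaired base, change a base, or add or remove an arc so that the arcs remain nested.
\item Cut out or copy a balanced interval, or paste a sequence at any position of a sequence.
\item Given $F$, $G$ and $k$, report correctly that $\del_k(F,G)=\infty$, or return two sequences of length $O(k^5)$ with the same value of $\del_k$.
\end{enumerate}
Operations 1 and 2 take $O(\log^3 n)$ time, and operation 3 takes $O(k^5\log^5 n)$ time.
\end{theorem}

The algorithm of~\cite{AGGN04} decides in $O(3.31^{k_1+k_2}N)$ time whether two sequences of length at most $N$ become equal after deleting $k_1$ bases from the first and $k_2$ from the second, together with their arcs.
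The difference $k_1-k_2$ is fixed by the lengths.
Trying all values $k_1+k_2\le k$ on the kernel thus gives the query time in Table~\ref{tab:complexity}.

Building the two sequences and making one query is a static kernelization that runs in $\tilde O(n+k^5)$ time.
The kernel may use bases that do not appear in the input.

\subsection{Algorithm}
We use the data structure of Lemma~\ref{lem:words}, and again every update consists of $O(1)$ word operations.
For a query, we run Algorithm~\ref{alg:kernel} with one change: in a replacement, all $2k+2$ new positions receive distinct new bases.

A $k$-mapping still leaves at most $2k$ positions unmapped.
Lemmas~\ref{lem:flat}, \ref{lem:context} and~\ref{lem:power} are statements about balanced words, and their proofs allow neutral letters.
Theorem~\ref{thm:LAPCS} therefore follows from the proof of Lemma~\ref{lem:kernel} and the next lemma.

\begin{lemma}
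Lemmas~\ref{lem:exact}, \ref{lem:pump}, \ref{lem:cancel} and~\ref{lem:replace} hold for the mappings of this section, with $\del_k$ in place of $\ted_k$.
\end{lemma}
\begin{proof}
For Lemma~\ref{lem:exact}, call a position of $F$ or $G$ \emph{bad} if it or its mate is unmapped.
There are at most $2k$ bad positions.
A bad position of $F$ spoils the piece containing it, and a mapped bad position of $G$ spoils the piece containing its preimage.
An unmapped position of $G$ spoils a piece as before.
Each bad position spoils at most one piece, so some $P_j$ is not spoiled.

On $P_j$, the mapping shifts each block, preserves bases, and sends mates to mates.
It also sends a neutral position $i$ to a neutral position.
Otherwise the mate of $M(i)$ would be mapped, because $M(i)$ is not bad, and its preimage would be a mate of $i$.
Thus $M(P_j)$ is an occurrence, as before.

The proof of Lemma~\ref{lem:pump} is unchanged.
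No arc joins a piece to its outside, so deleting or doubling a translated piece together with its image preserves the condition on arcs.

For Lemma~\ref{lem:cancel}, the same function $M'$ is increasing, and it satisfies the condition on arcs for the same reason.
We form the directed graph on positions instead of nodes.
The proof that a path between two outer vertices is a single edge uses only that $M$ is increasing and anchored, so it still applies.
The mapping $M'$ pays one for each component with exactly one outer vertex, and nothing for the others.
Such a component has an end that $M$ leaves unmapped, so $M$ pays at least one for it.

For Lemma~\ref{lem:replace}, each new block has at least $k+1$ positions.
A $k$-mapping maps one of them, necessarily to the unique position with the same base.
Hence it is anchored at $\psi$, and the rest of the proof is the same.
\end{proof}

\end{document}
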